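\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MA}{\mathcal{M}}

\title{A CR invariant energy from the squared distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Dietrich: maps from a compact strictly pseudoconvex CR manifold of dimension $2n+1$ to a Riemannian manifold carry a CR invariant energy, whose Euler--Lagrange equation is CR covariant and of order $2n+2$. We obtain such an energy by applying a linear operator to the squared distance of the target. The linear operator is built one point at a time, with power series.
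\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a map $\varphi:(M,g)\to(N,h)$ between Riemannian manifolds. Its energy density and its tension field can be computed with the scalar Laplacian $\Delta=\delta d$ alone:
\begin{equation}\label{model}
\|T\varphi\|^2(x)=-\tfrac12\,\Delta_y\, d_h\big(\varphi(x),\varphi(y)\big)^2\Big|_{y=x},\qquad
\delta T\varphi(x)=\Delta_y\exp_{\varphi(x)}^{-1}\varphi(y)\Big|_{y=x}.
\end{equation}
On a surface, $f\mapsto \Delta f\,d\mathrm{vol}_g$ is conformally invariant, and the Dirichlet energy inherits this invariance through \eqref{model}.

V.~B\'erard found a conformally invariant energy in every even dimension \cite{Ber13}, and G.~Dietrich found its counterpart in CR geometry \cite{Die18}. Dietrich fills the CR manifold with an approximately K\"ahler--Einstein metric, whose existence and expansion come from \cite{Fef76,BH05,Mat14}. He extends $\varphi$ to an approximately harmonic map on the filling, and extracts the logarithmic terms of this extension and of its divergent energy.

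We show here that his existence theorem follows from putting another linear operator in place of $\Delta$ in \eqref{model}. The statement below collects Propositions \ref{op}, \ref{energy} and \ref{grad}.

\begin{theo}[{\cite[Theorem 1.1]{Die18}}]\label{main}
Let $(M^{2n+1},H,J,\theta)$ be a compact strictly pseudoconvex pseudohermitian manifold, and $(N,h)$ any Riemannian manifold. Write $\delta_b^{\theta,h}$ for the Webster divergence on $\Omega^1(M)\otimes\varphi^*TN$. There is a functional $F_n$ on $C^\infty(M,N)$ which is unchanged when $\theta$ is replaced by $\hat\theta=e^\Upsilon\theta$, and which has the form
\[
F_n(\varphi)=\frac{(-1)^{n+1}}{2\,n!^2}\int_M\Big(\big\langle(\delta_b^{\theta,h}\nabla^{\varphi^*h})^{n-1}\delta_b^{\theta,h}T\varphi,\ \delta_b^{\theta,h}T\varphi\big\rangle_h+\ell(\varphi)\Big)\,\theta\wedge d\theta^n .
\]
Its Euler--Lagrange equation is $P_n(\varphi)=0$, where
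\[
P_n(\varphi)=\frac{(-1)^n}{n!}(\delta_b^{\theta,h}\nabla^{\varphi^*h})^{n}\delta_b^{\theta,h}T\varphi+\ell'(\varphi)
\]
has order $2n+2$ and satisfies $\hat P_n=e^{-(n+1)\Upsilon}P_n$. The remainders $\ell$ and $\ell'$ are natural expressions in $\varphi$, of orders at most $2n-1$ and $2n$ respectively.
\end{theo}

\noindent \emph{Natural} means given by a universal local formula (Definition \ref{nat}). This corresponds to being formally determined in \cite{Die18}, and it excludes the trivial solution of fixing one contact form once and for all.

The functional is
\begin{equation}\label{defF}
F_n(\varphi)=\frac{(-1)^n}{4\,n!^2}\int_M L_y\,d_h\big(\varphi(x),\varphi(y)\big)^2\Big|_{y=x}\ \theta\wedge d\theta^n,
\end{equation}
where $L$ is a self-adjoint CR covariant operator on functions with principal part $\Delta_b^{n+1}$. Its integrand is CR invariant at each point, and its gradient is read off from the symmetry of $d_h$. No filling of $M$, harmonic extension or renormalization is needed. We do not claim that \eqref{defF} equals Dietrich's renormalized energy when $N$ is curved. It is a second functional with all the properties that his theorem asserts.

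The operator $L$ is due to A.~R.~Gover and C.~R.~Graham \cite{GG05}. We construct it in full, so that the only facts we quote are the standard ones recalled in Section \ref{prelim}. The ideas of that construction are known. They are C.~Fefferman's Monge--Amp\`ere iteration \cite{Fef76} and the commutator argument of C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling \cite{GJMS92}, in the K\"ahler form found in \cite{GG05,Hir14}. F.~Farris already used formal solutions to treat abstract CR structures \cite{Far86}.

Defining energies through $d_h^2$ is also a familiar idea, from the work of N.~Korevaar and R.~Schoen \cite{KS93} and of J.~Jost \cite{Jos94} on metric targets. What we add is its use with an operator of higher order, which to our knowledge is new. Another way to pass from functions to maps is to embed $N$ in a Euclidean space, as A.~Gastel and A.~Nerf do in conformal geometry \cite{GN13}, but the result then depends on the embedding.

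Section \ref{amb} sets up the ambient space at a point of $M$. Section \ref{secop} constructs $L$ and $P_n$. Section \ref{secen} computes the principal term and the gradient of $F_n$.

Repeated indices are summed. The indices $\alpha,\beta$ range over $1,\dots,n$, the indices $j,l$ over $0,\dots,n$, and $A$ over $1,\dots,n,\bar1,\dots,\bar n$.

\section{The formal ambient space}\label{amb}

\subsection{Notation}\label{prelim}

The manifold $M$ has no boundary, $n\geq1$, the structure $J$ on $H=\ker\theta$ is integrable, and $\gamma=d\theta(\cdot,J\cdot)$ is positive on $H$. Let $R$ be the Reeb field, $(T_\alpha)$ a unitary frame of $T^{1,0}M$, and $\mu=\theta\wedge d\theta^n$. The Tanaka--Webster connection $\nabla$ preserves $\theta$, $R$, $J$ and $\gamma$. For $1$-forms with values in a bundle with a metric connection, put
\[
\langle\omega,\eta\rangle_b=\langle\omega(T_A),\eta(T_{\bar A})\rangle,\qquad \delta_b\omega=-(\nabla_{T_A}\omega)(T_{\bar A}),\qquad \Delta_b=\delta_b\nabla .
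\]
The divergence formula \cite{Lee86,DT06} gives, for every section $v$,
\begin{equation}\label{ibp}
\int_M\langle\delta_b\omega,v\rangle\,\mu=\int_M\langle\omega,\nabla v\rangle_b\,\mu .
\end{equation}
For $\varphi\in C^\infty(M,N)$ and $k\geq1$, we abbreviate
\[
\nabla^k\varphi=\nabla^{k-1}T\varphi,\qquad \Delta_b^k\varphi=(\delta_b^{\theta,h}\nabla^{\varphi^*h})^{k-1}\delta_b^{\theta,h}T\varphi .
\]
Thus $\Delta_b^k\varphi$ is a contraction of $\nabla^{2k}\varphi$, the same one for every target.

\begin{defi}\label{nat}
A tensor on $M$ is \emph{natural} if its components in the frames $(R,T_A)$ are universal polynomials in those of the curvature and torsion of $\nabla$ and of their covariant derivatives. A \emph{natural expression of order at most $m$} in $\varphi$ is a universal sum of contractions of natural tensors, of $h$ and $h^{-1}$, of the curvature $\mathcal R^h$ and its covariant derivatives, and of $\nabla\varphi,\dots,\nabla^m\varphi$. A linear operator is \emph{natural} if it is a sum $\sum_k q_k\cdot\nabla^k$ with natural tensors $q_k$.
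\end{defi}

We use the classical properties of the exponential coordinates of a linear connection (compare \cite[Ch.~VI, \S7]{KN63}). At the centre, the Taylor coefficients of a radially parallel frame and of the Christoffel symbols are universal polynomials in the curvature, the torsion and their covariant derivatives. The partial derivatives of a function there are its symmetrized covariant derivatives. If the torsion is zero, the Christoffel symbols vanish at the centre.

\subsection{Charts}

Fix $p\in M$. In the rest of this section, functions are replaced by their Taylor series at $p$, so that no question of convergence or embeddability arises. A \emph{chart} is a family $z=(z^0,\dots,z^n)$ of formal CR functions which vanish at $p$ and have independent differentials there.

\begin{lemm}\label{chart}
Charts exist, and any two are related by an invertible formal holomorphic map $z'=\Phi(z)$. In each chart, the restriction map from $\C[[z,\bar z]]$ to series on $M$ is onto, and its kernel is generated by one real series.
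\end{lemm}

\begin{proof}
Let $(t,w^\alpha)$ be the exponential coordinates of $\nabla$ with $\partial_t=R$ and $\partial_{w^\alpha}=T_\alpha$ at $p$. The bundle $T^{0,1}M$ has a unique local basis
\[
V_\alpha=\partial_{\bar w^\alpha}+a_\alpha\partial_t+b_\alpha^\beta\partial_{w^\beta},\qquad a_\alpha(p)=b_\alpha^\beta(p)=0 .
\]
The brackets $[V_\alpha,V_\beta]$ lie in $T^{0,1}M$ and annihilate $\bar w$, so they vanish. Hence, for a series $f(t,w)$, the sum over multi-indices
\[
Sf=\sum_\nu\frac{(-\bar w)^\nu}{\nu!}\,V^\nu f
\]
satisfies $V_\alpha Sf=0$, and it equals $f$ when $\bar w=0$. It is the only such series, as one sees by looking at the terms of lowest degree in $\bar w$ in the difference of two solutions.

Put $z^0=St$ and $z^\alpha=Sw^\alpha$. By uniqueness $Sf=f(z)$, so the formal CR functions are exactly the series in $z$. This proves the first sentence. The series $(\operatorname{Re}z^0,z^\alpha)$ agree with $(t,w^\alpha)$ to first order, so they are formal coordinates on $M$. In particular $\operatorname{Im}z^0=\psi(\operatorname{Re}z^0,z^\alpha,\bar z^\alpha)$ on $M$, with $\psi$ real and vanishing to second order. The restriction map is therefore onto, with kernel generated by $\sigma=2(\psi-\operatorname{Im}z^0)$.
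\end{proof}

We call the chart just constructed \emph{standard}. Let $\rho$ be a real generator of the kernel, in any chart. The form $-i\partial\rho|_M$ is real and annihilates $T^{0,1}M$, so it is a multiple of $\theta$. Define the number $c(\rho)$ by
\[
-i\partial\rho|_M=c(\rho)\,\theta\quad\text{at }p .
\]
Then $c(\sigma)=1$ and $c(e^a\rho)=e^{a(0)}c(\rho)$. We say that $\rho$ is a \emph{defining function} if $c(\rho)>0$. We write $O(\rho^k)$ for a multiple of $\rho^k$.

\subsection{The ambient Laplacian}

Given a chart and a defining function, introduce one more complex variable $s$, and set
\[
\E_m=e^{m(s+\bar s)}\,\C[[z,\bar z]],\qquad r=e^{s+\bar s}\rho\in\E_1 .
\]
With $I,K$ running over the variables $s,z^0,\dots,z^n$, the complex Hessian of $r$ is
\[
(r_{I\bar K})=e^{s+\bar s}\,G,\qquad G=\begin{pmatrix}\rho&\rho_{\bar l}\\ \rho_j&\rho_{j\bar l}\end{pmatrix}.
\]
Put $\MA(\rho)=-\det G$. Since $d(-i\partial\rho)=i\partial\bar\partial\rho$, in the standard chart we have
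\begin{equation}\label{G0}
G(0)=c(\rho)\begin{pmatrix}0&-i&0\\ i&*&*\\ 0&*&\mathrm{Id}_n\end{pmatrix},\qquad \MA(\rho)(0)=c(\rho)^{n+2}.
\end{equation}
By the chain rule, $\MA(\rho)(0)>0$ in every chart. So $(r_{I\bar K})$ has an inverse $(r^{I\bar K})$, and we can define
\[
\Box=r^{I\bar K}\partial_I\partial_{\bar K}:\E_m\longrightarrow\E_{m-1}.
\]
This operator is real, and it is unaffected by holomorphic changes of the variables $(s,z)$.

\begin{lemm}
For $f\in\E_m$ and $k\geq1$,
\begin{align}
\Box(r^kf)&=r^k\,\Box f+k(n+1+k+2m)\,r^{k-1}f,\label{comm1}\\
\Box^k(rf)&=r\,\Box^kf+k(n+3-k+2m)\,\Box^{k-1}f.\label{comm2}
\end{align}
\end{lemm}

\begin{proof}
From $\partial_sr=r$ we get $r_{\bar K}=r_{s\bar K}$, hence $r^{I\bar K}r_{\bar K}\partial_I=\partial_s$. Moreover $\Box r=n+2$ and $\partial_sf=\partial_{\bar s}f=mf$. The Leibniz rule gives $\Box(rf)=r\,\Box f+(n+2+2m)f$, and both formulas follow by induction on $k$.
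\end{proof}

\begin{lemm}[Fefferman]\label{fef}
In each chart there is a defining function such that $\log\MA(\rho)=O(\rho^{n+2})$. It is unique modulo $O(\rho^{n+3})$.
\end{lemm}

\noindent Such a defining function is called \emph{normalized}.

\begin{proof}
Let $a$ be a real series, $k\geq0$, and $\rho_\lambda=\rho\exp(\lambda a\rho^k)$ for $\lambda\in[0,1]$. Then $\partial_\lambda r_\lambda=r_\lambda^{k+1}f_\lambda$, where $f_\lambda=a\rho^k/r_\lambda^k\in\E_{-k}$. The formula for the derivative of a determinant and \eqref{comm1} give
\[
\partial_\lambda\log\MA(\rho_\lambda)=\Box_\lambda(r_\lambda^{k+1}f_\lambda)=\kappa_k\,a\rho^k+O(\rho^{k+1}),\qquad\kappa_k=(k+1)(n+2-k).
\]
Integrating in $\lambda$, we obtain
\begin{equation}\label{step}
\log\MA(\rho e^{a\rho^k})=\log\MA(\rho)+\kappa_k\,a\rho^k+O(\rho^{k+1}).
\end{equation}
For $k\leq n+1$ we have $\kappa_k\neq0$. So if $\log\MA(\rho)=O(\rho^k)$, the substitution
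\begin{equation}\label{iter}
\rho\longmapsto\rho\,\MA(\rho)^{-1/\kappa_k}
\end{equation}
improves the error to $O(\rho^{k+1})$. Performing it for $k=0,\dots,n+1$ proves existence. If $\rho$ and $\rho e^{a\rho^k}$ are both normalized and $k\leq n+1$, then \eqref{step} forces $a=O(\rho)$. Induction from $k=0$ proves uniqueness.
\end{proof}

\section{The CR covariant operator}\label{secop}

\subsection{On functions}

\begin{theo}[Gover--Graham]\label{lin}
There is a real, natural, formally self-adjoint operator $L$ on $C^\infty(M)$ such that $\hat L=e^{-(n+1)\Upsilon}L$ and $L-\Delta_b^{n+1}$ has order at most $2n$.
\end{theo}

\begin{proof}
Given $f\in C^\infty(M)$ and $p\in M$, choose a chart at $p$, a normalized $\rho$, and a series $\tilde f\in\E_0$ which restricts to $f$. Put
\[
Qf(p)=\big(-2c(\rho)\big)^{n+1}\ \Box^{n+1}\tilde f\,\big|_{s=0,\,z=0}.
\]

\emph{The choices do not matter.} Two choices of $\tilde f$ differ by an element of $r\E_{-1}$. By \eqref{comm2} with $m=-1$ and $k=n+1$, the operator $\Box^{n+1}$ sends such an element to $O(\rho)$.

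If $\rho'=\rho+O(\rho^{n+3})$, then $c(\rho')=c(\rho)$ and the coefficients of $\Box'-\Box$ are $O(\rho^{n+1})$. By \eqref{comm1}, $\Box'$ lowers the power of $\rho$ by at most one. Hence
\[
(\Box')^{n+1}\tilde f-\Box^{n+1}\tilde f=\sum_{k=0}^n(\Box')^k(\Box'-\Box)\,\Box^{n-k}\tilde f=O(\rho).
\]

For a second chart $z'=\Phi(z)$, choose a holomorphic series $g$ with $e^{(n+2)g}=\det\Phi'$. Put $s'=s-g$ and $\rho'=e^{g+\bar g}\rho$, so that $r'=r$ and $\Box'=\Box$. The Jacobian of $(s,z)\mapsto(s',z')$ is $e^{(n+2)g}$. Comparing the determinants of the two Hessians of $r$ gives $\MA'(\rho')=\MA(\rho)$, so $\rho'$ is normalized. The new base point is $s=g(0)$, $z=0$. Moving to it multiplies the value of $\Box^{n+1}\tilde f\in\E_{-n-1}$ by $|e^{g(0)}|^{-2(n+1)}$. This cancels against $c(\rho')=|e^{g(0)}|^2c(\rho)$.

\emph{Covariance.} The contact form enters only through $c(\rho)$, so $\hat Q=e^{-(n+1)\Upsilon}Q$.

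\emph{Principal part.} Use the standard chart, start the iteration \eqref{iter} from $\sigma$, and take $\tilde f$ independent of $\operatorname{Im}z^0$. By \eqref{G0}, $c(\rho)=1$ at every step, and the $z$-block of $G(0)^{-1}$ is $\operatorname{diag}(0,\mathrm{Id}_n)$. Since $\tilde f$ does not depend on $s$, we get
\[
Qf(p)=(-2\,\partial_{w^\alpha}\partial_{\bar w^\alpha})^{n+1}f(p)+\text{derivatives of $f$ at $p$ of order at most }2n+1 .
\]
This is also the form of $\Delta_b^{n+1}f(p)$.

\emph{Naturality.} Keep the same choices. The radially parallel extensions of the $T_{\bar\alpha}$ span $T^{0,1}M$, and their Taylor coefficients are universal polynomials in the curvature, the torsion and their covariant derivatives at $p$. This property passes in turn to $V_\alpha$, $z$, $\sigma$, $\rho$ and $\Box$. Indeed, apart from sums, products, derivatives and substitutions, we only take powers of series with constant term $1$, invert matrices with determinant $\pm1$ at the origin, and invert a map tangent to the identity. Thus $Qf(p)=\sum_kq_k\cdot\nabla^kf(p)$, where the $q_k$ are symmetric and their components are such polynomials. As $Qf(p)$ does not depend on the frame, the $q_k$ are smooth natural tensors.

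\emph{Self-adjointness.} Let $L=\frac12(Q+Q^*)$, the adjoint being taken for $\mu$. It is real, and integration by parts shows that it is natural. Since $\hat\mu=e^{(n+1)\Upsilon}\mu$, the bilinear form $\int_Mf_1\,Qf_2\,\mu$ does not depend on $\theta$. Neither does its symmetrization, so $\hat L=e^{-(n+1)\Upsilon}L$. Finally, $L-\Delta_b^{n+1}$ is real, self-adjoint and of order at most $2n+1$. Taking the adjoint changes the sign of a real symbol of odd order, so the order is at most $2n$.
\end{proof}

Commuting covariant derivatives only produces curvature and torsion. We can therefore write
\begin{equation}\label{split}
L=\Delta_b^{n+1}+L',\qquad L'=\sum_{k\leq2n}q'_k\cdot\nabla^k,\quad q'_k\text{ natural}.
\end{equation}

\subsection{On maps}

Let $\varphi\in C^\infty(M,N)$. For $x\in M$ and $y$ near $x$, put
\[
u_x(y)=\exp_{\varphi(x)}^{-1}\varphi(y).
\]
This is a function of $y$ with values in the fixed Euclidean space $T_{\varphi(x)}N$, and $u_x(x)=0$.

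\begin{defi}
$P_n(\varphi)$ is the section of $\varphi^*TN$ given by
\[
P_n(\varphi)(x)=\frac{(-1)^n}{n!}\,(Lu_x)(x).
\]
\end{defi}

\begin{lemm}\label{normal}
For $k\geq1$, the difference $(\nabla^ku_x-\nabla^k\varphi)(x)$ is a natural expression in $\varphi$. Each of its terms has at least three factors $\nabla^{k_i}\varphi$, with $k_i\geq1$ and $\sum k_i=k$.
\end{lemm}

\begin{proof}
In normal coordinates centred at $\varphi(x)$, the map $\varphi$ is $u=u_x$, and $\nabla^{\varphi^*h}=d+\Gamma(u)(du,\cdot)$. By induction on $k$, the difference $\nabla^k\varphi-\nabla^ku$ is a universal sum of contractions of one or more factors $(\partial^m\Gamma)(u)$ with factors $\nabla^{k_i}u$, where $k_i\geq1$ and $\sum k_i=k$. A term containing $\partial^m\Gamma$ has at least $m+2$ factors $\nabla^{k_i}u$.

Evaluate at $x$. Since $\Gamma(0)=0$, only terms with at least three such factors remain. The $\partial^m\Gamma(0)$ are universal polynomials in $\mathcal R^h$ and its covariant derivatives. As $k_i<k$, a second induction expresses the $\nabla^{k_i}u(x)$ in terms of $\varphi$.
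\end{proof}

\begin{prop}\label{op}
We have $\hat P_n=e^{-(n+1)\Upsilon}P_n$, and $P_n(\varphi)-\frac{(-1)^n}{n!}\Delta_b^{n+1}\varphi$ is a natural expression of order at most $2n$.
\end{prop}

\begin{proof}
The function $u_x$ does not depend on $\theta$, so $P_n$ transforms like $L$. By Lemma \ref{normal}, $(\nabla^ku_x-\nabla^k\varphi)(x)$ has order at most $k-2$. The second claim now follows from \eqref{split} and $u_x(x)=0$.
\end{proof}

\section{The energy}\label{secen}

\subsection{Invariance and principal term}

Near the diagonal of $M\times M$, the function $d_h(\varphi(x),\varphi(y))^2=|u_x(y)|^2$ is smooth. So \eqref{defF} defines a functional $F_n$ on all of $C^\infty(M,N)$.

\begin{prop}\label{energy}
The integrand in \eqref{defF} does not depend on $\theta$. There is a natural expression $\ell$ of order at most $2n-1$ such that
\[
F_n(\varphi)=\frac{(-1)^{n+1}}{2\,n!^2}\int_M\big(\langle\Delta_b^n\varphi,\Delta_b\varphi\rangle+\ell(\varphi)\big)\,\mu .
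\]
\end{prop}

\begin{proof}
The first claim holds because $(Lf)\,\mu$ does not depend on $\theta$, for any function $f$.

For the second, define functions on $M$ by $B_1(\varphi)=\langle T\varphi,T\varphi\rangle_b$ and
\begin{equation}\label{rec}
B_{k+1}(\varphi)=\Delta_bB_k(\varphi)-\langle\Delta_b\varphi,\Delta_b^k\varphi\rangle+2\langle T\varphi,\nabla\Delta_b^k\varphi\rangle_b .
\end{equation}
By \eqref{ibp},
\begin{equation}\label{intB}
\int_MB_{n+1}(\varphi)\,\mu=\int_M\langle\Delta_b^n\varphi,\Delta_b\varphi\rangle\,\mu .
\end{equation}
By the Leibniz rule, $B_k(\varphi)$ is a sum of contractions of terms $\langle\nabla^{k_1}\varphi,\nabla^{k_2}\varphi\rangle$, with $k_1,k_2\geq1$ and $k_1+k_2=2k$, and this sum is the same for every target. For a map $u$ into a Euclidean space, it is the \emph{carr\'e du champ} of $\Delta_b^k$:
\[
B_k(u)=\langle u,\Delta_b^ku\rangle-\tfrac12\Delta_b^k|u|^2 .
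\]
Indeed, the right-hand side equals $\langle du,du\rangle_b$ for $k=1$ and satisfies \eqref{rec}, because $\Delta_b\langle u,v\rangle=\langle\Delta_bu,v\rangle+\langle u,\Delta_bv\rangle-2\langle du,dv\rangle_b$.

Take $u=u_x$ and evaluate at $x$, where $u_x$ vanishes. With \eqref{split}, this gives
\[
-\tfrac12\big(L|u_x|^2\big)(x)=B_{n+1}(\varphi)(x)+\ell(\varphi)(x),
\]
where
\[
\ell(\varphi)(x)=\big(B_{n+1}(u_x)-B_{n+1}(\varphi)\big)(x)-\tfrac12\big(L'|u_x|^2\big)(x).
\]
By Lemma \ref{normal}, $\ell$ is natural. Each term coming from the first bracket distributes $2n+2$ derivatives among at least four factors $\nabla^{k_i}\varphi$. Each term coming from $L'$ distributes at most $2n$ derivatives among at least two. Every factor takes at least one derivative, so none takes more than $2n-1$. We conclude with \eqref{intB}.
\end{proof}

\subsection{The gradient}

\begin{prop}\label{grad}
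For every smooth variation $(\varphi_t)$ of $\varphi$, with $\dot\varphi=\partial_t\varphi_t|_{t=0}$,
\[
\frac{d}{dt}F_n(\varphi_t)\Big|_{t=0}=-\frac1{n!}\int_M\langle\dot\varphi,P_n(\varphi)\rangle\,\mu .
\]
\end{prop}

\begin{proof}
We first note that every function $K$ which is smooth near the diagonal of $M\times M$ satisfies
\begin{equation}\label{swap}
\int_ML_yK(x,y)\big|_{y=x}\,\mu=\int_ML_yK(y,x)\big|_{y=x}\,\mu .
\end{equation}
For $K(x,y)=f_1(x)f_2(y)$, this is the self-adjointness of $L$. In general, both sides depend only on the $(2n+2)$-jet of $K$ along the diagonal. A partition of unity and Taylor's formula in $y-x$ show that this jet is that of a finite sum of such products.

The gradient of $d_h(\cdot,q')^2$ at a point $q$ near $q'$ is $-2\exp_q^{-1}q'$. Since $d_h$ is symmetric,
\[
\partial_t\,d_h\big(\varphi_t(x),\varphi_t(y)\big)^2\Big|_{t=0}=K(x,y)+K(y,x),\qquad K(x,y)=-2\langle\dot\varphi(x),u_x(y)\rangle .
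\]
Differentiating \eqref{defF} and using \eqref{swap}, we find
\[
\frac{d}{dt}F_n(\varphi_t)\Big|_{t=0}=-\frac{(-1)^n}{n!^2}\int_M\big\langle\dot\varphi(x),(Lu_x)(x)\big\rangle\,\mu ,
\]
which is the stated formula.
\end{proof}

The Euler--Lagrange equation of $F_n$ is therefore $P_n(\varphi)=0$. Together with Propositions \ref{op} and \ref{energy}, this proves Theorem \ref{main}.

\begin{rk}
The operator $Q$ is the ambient form of the critical operator $P_{0,0}$ of \cite{GG05}, up to a constant, and it is shown there to be self-adjoint. We did not need this fact, but it implies $L=Q$ and $L1=0$. For $N=\R$ we then have $P_n=\frac{(-1)^n}{n!}L$. When $n=1$ this is a multiple of the CR Paneitz operator, as in \cite{Die18}.
\end{rk}

\begin{rk}
The passage from functions to maps uses only the properties of $L$ listed in Theorem \ref{lin}. On a compact conformal manifold of even dimension, one can take for $L$ the critical operator of \cite{GJMS92}. The same argument then proves the existence of a conformally invariant energy with a conformally covariant Euler--Lagrange equation, first obtained in \cite{Ber13}.
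\end{rk}

\end{document}
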